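\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\prob}{Prob}
\newcommand{\slfs}{\mathcal{L}_{\mathrm{sys}}^{\mathrm{fill}}}
\newcommand{\sone}{\mathcal{L}_{1}^{\mathrm{fill}}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\ZZ}{\mathbb{Z}_2}

\begin{document}

\title[Sharp asymptotics of filling multi-geodesics]{Sharp asymptotics of shortest filling closed multi-geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

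\begin{abstract}
Let $X$ be a closed hyperbolic surface of genus $g$. In the dual graph of its closed geodesics of length less than $1$, give the edge $\gamma$ the length $2\log(1/\ell(\gamma))$, and let $\rP(X)$ be the length of a shortest closed walk through all edges. We prove that a shortest filling closed multi-geodesic of $X$ has length between
\[4\log(2+2\sqrt2)\,(g-1)+\rP(X)\quad\text{and}\quad 22.2\,g+\rP(X).\]
This sharpens a theorem of Gao, Wang and Wu, which determines that length up to a bounded factor. In every genus the lower bound is optimal up to an additive error of $3$. We also show that a single closed geodesic fills at an extra cost of at most $55g$, and we improve the known upper bounds for random surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{closed multi-geodesic} on a closed oriented hyperbolic surface $X$ is a finite set of closed geodesics, always taken primitive and unoriented. It is \emph{filling} if all components of its complement are disks. Let $\slfs(X)$ be the least length of a filling closed multi-geodesic, viewed as a function on the moduli space $\sM_g$, $g\ge2$. After work on filling pairs in \cite{AH,SV,Gaster}, Gao, J.~Wang and Z.~Wang \cite{GWWmin} computed the minimum of this function. It is asymptotic to $8\arcsinh(1)\,g\approx7.05\,g$.

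Gao, Z.~Wang and Wu then found the order of $\slfs$ on all of $\sM_g$. Let $\sS(X)$ be the set of closed geodesics of length less than $1$, and put
\[\rR(X)=\sum_{\gamma\in\sS(X)}\log\frac1{\ell(\gamma)}.\]
Their main result \cite[Theorem 1.1]{GWW} is
\begin{equation}\label{e:old}
\pi(g-1)+\rR(X)\le\slfs(X)\le300g+12\rR(X).
\end{equation}
To our knowledge this is the best earlier estimate of its kind.

\subsection{Sharp uniform asymptotics of $\slfs$}
The exact contribution of the short geodesics is not a multiple of $\rR(X)$, because parity matters. For instance, a separating geodesic has to be crossed twice.

The geodesics in $\sS(X)$ are simple and disjoint. Their \emph{dual graph} has a vertex for each complementary component and an edge for each geodesic. Call a weight $m:\sS(X)\to\{1,2\}$ \emph{admissible} if its sum around each vertex is even, where loops count twice. Define
\[\rP(X)=\min_{m\text{ admissible}}\ \sum_{\gamma\in\sS(X)}2m_\gamma\log\frac1{\ell(\gamma)}.\]
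If the edge $\gamma$ is given length $2\log(1/\ell(\gamma))$, then $\rP(X)$ is the length of a shortest closed walk through all edges, that is, of a Chinese postman tour \cite{EJ}. Clearly $2\rR(X)\le\rP(X)\le4\rR(X)$. Set
\[\tau=4\log(2+2\sqrt2)=6.298\ldots\]

\begin{theorem}\label{t:main}
For all $g\ge2$ and $X\in\sM_g$,
\[\tau(g-1)+\rP(X)\le\slfs(X)\le22.2\,g+\rP(X).\]
In particular,
\begin{equation}\label{e:new}
\tau(g-1)+2\rR(X)\le\slfs(X)\le22.2\,g+4\rR(X).
\end{equation}
\end{theorem}

Thus $\slfs(X)/\rP(X)\to1$ whenever $\rR(X)/g\to\infty$. All four constants of \eqref{e:old} are improved in \eqref{e:new}, and the constants $\tau$, $2$ and $4$ are best possible.

\begin{theorem}\label{t:sharp}
Let $g\ge2$.
\begin{enumerate}
\item There are $X\in\sM_g$ with $\rR(X)$ arbitrarily large and
\[\slfs(X)<\tau(g-1)+2\rR(X)+3.\]
\item There are $X\in\sM_g$ with any prescribed value of $\rR(X)\ge0$ and
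\[\slfs(X)>14g-17+4\rR(X).\]
\end{enumerate}
\end{theorem}

We do not determine the best coefficient of $g$ in the upper bound, which lies between $14$ and $22.2$. It depends on the cutoff $1$ in the definition of $\sS(X)$, and we can determine it up to an error that vanishes with the cutoff. For $0<\varepsilon\le1$, define $\rP_\varepsilon(X)$ like $\rP(X)$, using the geodesics of length less than $\varepsilon$ and the edge lengths $2\log(\varepsilon/\ell(\gamma))$.

\begin{theorem}\label{t:cutoff}
For $g\ge2$ and $0<\varepsilon\le1$, with a universal implied constant,
\[\sup_{X\in\sM_g}\left(\slfs(X)-\rP_\varepsilon(X)\right)=(10g-12)\log\frac4\varepsilon+O(\varepsilon g).\]
The same formula gives the supremum of $\slfs$ over the surfaces with systole at least $\varepsilon$.
\end{theorem}

Next let $\sone(X)$ be the least length of a \emph{single} filling closed geodesic. It has the same asymptotics.

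\begin{theorem}\label{t:single}
For all $X\in\sM_g$ we have $\sone(X)\le\slfs(X)+55g$. Hence
\[\tau(g-1)+\rP(X)\le\sone(X)\le78g+\rP(X).\]
\end{theorem}

Like \cite{GWW}, we obtain geodesics from filling graphs. The construction there runs twice along every edge. We show instead that a filling graph with even degrees gives a filling multi-geodesic with no loss of length. For this we smooth crossings until at most two faces remain, a reduction used by Sane \cite{Sane} for intersection norms.

To build a short even graph, we start from a greedy homology basis as in \cite{EW} and merge its strands along the level curves of a distance function. Such level curves also underlie the proof of Bers' theorem in \cite[Chapter 5]{Buser}. For the lower bound we use a dual system of arcs, in which each crossing costs at least $4\arcsinh1$. For filling pairs on once-punctured surfaces, Saha and Sanki \cite{SS} obtained the same constant from an isoperimetric inequality.

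\subsection{Random hyperbolic surfaces}
Let $\prob^g_{\mathrm{WP}}$ be the Weil--Petersson probability measure on $\sM_g$. By \cite[Theorem 1.2]{GWW}, for each $C>300$ the probability that $7g<\slfs(X)<Cg$ tends to $1$. We lower $300$ to $32/3$, even for a single geodesic. The proof uses Poisson--Voronoi tessellations of low intensity, an idea of Budzinski, Curien and Petri \cite{BCP}.

\begin{theorem}\label{t:wp}
For every $C>32/3$,
\[\lim_{g\to\infty}\prob^g_{\mathrm{WP}}\left(X\in\sM_g;\ \slfs(X)\le\sone(X)<Cg\right)=1.\]
\end{theorem}

In the Brooks--Makover model \cite{BM}, a random oriented cubic graph $\omega$ on $2N$ vertices prescribes a gluing of $2N$ ideal triangles without shear. This gives a cusped surface $S_O(\omega)$ and its conformal compactification $S_C(\omega)$. By \cite[Theorem 1.4]{GWW}, $3.5N<\slfs(S_C(\omega))<6N$ with probability tending to $1$.

\begin{theorem}\label{t:bm}
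We have
\[\lim_{N\to\infty}\prob^N_{\mathrm{BM}}\left(\omega;\ \slfs(S_C(\omega))<3.85N\right)=1.\]
\end{theorem}

\subsection*{Plan of the paper}
Section \ref{s:pre} fixes notation and recalls standard facts. Section \ref{s:even} turns even graphs into filling multi-geodesics. Theorem \ref{t:main} is proved in Section \ref{s:main}, Theorems \ref{t:sharp} and \ref{t:cutoff} in Section \ref{s:sharp}, and Theorem \ref{t:single} in Section \ref{s:single}. Section \ref{s:random} treats random surfaces.

\section{Preliminaries}\label{s:pre}

Homology has coefficients in $\ZZ$. Two geodesics \emph{cross} if they meet transversally. We write $x^+=\max(x,0)$ and $\alpha=\arcsinh1$, so that $\tau=4\alpha+2\log4$.

\subsection{Collars}
Put
\[w(x)=\arcsinh\frac1{\sinh(x/2)}=\log\coth\frac x4\ge\log\frac4x.\]
The \emph{collar} of a simple closed geodesic of length $\ell$ is its $w(\ell)$-neighborhood. We use the following facts from \cite[Sections 4.1 and 4.2]{Buser}. The collar is an embedded annulus whose boundary circles have length $\ell\coth(\ell/2)$. Disjoint simple closed geodesics have disjoint collars, and there are at most $3g-3$ of them. Every point with injectivity radius at most $\alpha$ lies in the collar of a geodesic of length at most $2\alpha$. Since $w(1)=1.4068\ldots$, a closed geodesic that crosses one of length at most $1$ is longer than $2.8$.

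\subsection{Admissible weights}\label{ss:weights}
Admissibility makes sense for any family $\sS$ of disjoint simple closed geodesics. Let $b\le g$ be the first Betti number of its dual graph. The image of the intersection map
\[\Phi:H_1(X)\to\ZZ^{\sS},\qquad\Phi(z)=(z\cdot\gamma)_{\gamma\in\sS},\]
is the cycle space of this graph and has dimension $b$. So $m$ is admissible exactly when $m\equiv\Phi(z)\pmod2$ for some $z$. In particular, admissible weights extend to larger families.

If a cycle consists of edges of weight $2$, we may lower all its weights to $1$. Hence every admissible weight can be lowered to one whose edges of weight $2$ form a forest. Then at least $b$ edges have weight $1$, and at most $2g-3$ have weight $2$.

\subsection{Filling graphs}
Graphs in $X$ are finite and embedded, with piecewise smooth edges. A graph \emph{fills} if all its complementary components are disks. By the duality $H^1(X\setminus G)\cong H_1(X,G)$, we have the following criterion.

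\begin{lemma}\label{l:fill}
A graph $G$ fills if and only if it is connected and $H_1(G)\to H_1(X)$ is onto.
\end{lemma}

We allow edges to carry positive integer multiplicities, which are counted in lengths and degrees. A graph is \emph{even} if all its degrees are even. It then has a class $[G]\in H_1(X)$.

We also use the standard fact that a closed multi-geodesic fills if and only if it crosses every simple closed geodesic.

\subsection{Diagrams and smoothing}\label{ss:diagrams}
Let $Y$ be a compact connected oriented hyperbolic surface with geodesic boundary, possibly empty. A \emph{diagram} $D$ in $Y$ is a finite collection of closed curves and proper arcs in general position. Its \emph{faces} are the components of $Y\setminus(D\cup\partial Y)$. Let $V$ be the number of crossings, $n_c$ the number of endpoints on the boundary component $c$, and $N=\sum_cn_c$. Then
\begin{equation}\label{e:euler}
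V+\frac N2=|\chi(Y)|+\sum_{\text{faces }A}\chi(A).
\end{equation}
If all faces are disks, then $D\cup\partial Y$ is connected, every $n_c$ is positive, and every closed curve of $D$ has a crossing. We write $\ell^*(D)$ for the infimum of the length when the curves and arcs are moved by homotopy, with endpoints sliding on $\partial Y$.

Each of the two \emph{smoothings} of a crossing joins a pair of opposite corners by a band. It can be made with an arbitrarily small change of length. If the two corners lie in different disk faces, these merge into one disk. If they lie in the same disk face, it becomes an annulus. The other faces keep their topology.

Call $D$ \emph{reduced} if opposite corners lie in the same face at every crossing. The four edges at a crossing then have the same unordered pair of faces on their two sides. So this pair is constant along each connected component of $D$.

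\section{From even graphs to filling closed multi-geodesics}\label{s:even}

\begin{proposition}\label{p:even}
If $G$ is an even filling graph in $X\in\sM_g$, then $X$ has a filling closed multi-geodesic of length at most $\ell(G)$ with at most $2g+1$ components.
\end{proposition}

\begin{proof}
Replace each edge by as many parallel copies as its multiplicity. Near each vertex, join opposite ends by pairwise crossing chords in general position. By Lemma \ref{l:fill}, the resulting diagram has disk faces. As long as two opposite corners lie in different faces, join them by a smoothing.

We end with a connected reduced diagram $D$ with disk faces. By Section \ref{ss:diagrams} and \eqref{e:euler}, it has either one face with $8g-4$ corners or two faces with $4g$ corners each. It has at most $2g$ crossings, hence at most $2g+1$ curves. These are homotopic to closed walks in $G$ of total length $\ell(G)$. It remains to see that their geodesic representatives fill.

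Make the cell decomposition dual to $D$ out of unit Euclidean squares. At least four squares meet at each vertex, so the universal cover is CAT(0) by the link condition \cite[Chapter II.5]{BH}. The curves of $D$ run along midlines of squares and lift to geodesic lines. In particular they are essential.

A nontrivial $\gamma\in\pi_1(X)$ has an axis in this metric. As the faces are bounded, the axis meets one of these lines. It either crosses that line, or coincides with it and then crosses another. Let $H$ be a line that it crosses. The distance to $H$ is convex along the axis, so it grows at least linearly in both directions. Hence the endpoints of $H$ separate the fixed points of $\gamma$ at infinity. The flat and hyperbolic metrics are quasi-isometric, so the hyperbolic geodesics with the same endpoints cross too. Thus the geodesic representatives cross every closed geodesic of $X$. Passing to primitive roots and deleting repetitions completes the proof.
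\end{proof}

A filling multi-geodesic is itself an even filling graph. So $\slfs(X)$ is exactly the least length of an even filling graph, and it is attained by a multi-geodesic with at most $2g+1$ components.

The next standard lemma is needed only for random surfaces.

\begin{lemma}\label{l:join}
Let $G$ be a finite metric graph and $B$ its set of bridges. One can make all degrees even by doubling an edge set $J$ with $\ell(J)\le\frac13\ell(G\setminus B)+\ell(B)$.
\end{lemma}

\begin{proof}
By the theorem of Edmonds and Johnson \cite{EJ}, there is such a set with $\ell(J)\le\sum x_e\ell(e)$ whenever the numbers $x_e\ge0$ have sum at least $1$ on every edge cut of odd cardinality. Such a cut is a bridge or has at least three edges. Take $x_e=1$ on $B$ and $x_e=\frac13$ elsewhere.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{The lower bound}
We begin with diagrams whose faces are annuli.

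\begin{lemma}\label{l:annuli}
If all faces of a diagram $D$ in $Y$ are annuli, then
\[\ell^*(D)\ge4\alpha V+\sum_{c:\,n_c>0}n_c\log\frac{4n_c}{\ell(c)}.\]
\end{lemma}

\begin{proof}
Consider the regular neighborhoods $Z$ of the components of $D\cup\partial Y$. They have $\chi(Z)\le0$, and $Y$ is obtained by joining them with annuli. So no boundary curve of a $Z$ bounds a disk, and each $Z$ is $\pi_1$-injective. Components that are circles contribute nothing to the right side. Fix $Z$ with $\chi(Z)<0$ and identify it with the convex core of $\HH/\pi_1(Z)$.

For each edge of $D$ in $Z$, take the arc that cuts across the band around this edge. These arcs divide $Z$ into a disk with four arcs on its boundary for each crossing, and an annulus with $n_c$ arcs on its boundary for each $c\subset Z$. Hence they are essential and pairwise nonparallel. Realize them by disjoint geodesic arcs orthogonal to $\partial Z$, and extend these through the funnels. They lift to disjoint lines in $\HH$.

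A lift of a curve or arc of $D$ follows a path without backtracking in the tree dual to these lines. Any homotopic curve or arc must cross the same lines in the same order. Its length is therefore at least the sum of the distances between consecutive lines. For a closed curve we sum over one period, and for an arc we include the two boundary lines at its ends. We now collect these distances region by region.

A crossing contributes the distances $d_1,d_2$ between opposite sides of a region bounded by four disjoint lines. Enlarging the four complementary half-planes until the region is an ideal quadrilateral decreases both distances. So $\sinh(d_1/2)\sinh(d_2/2)\ge1$. It follows that $\cosh\frac{d_1+d_2}2\ge3$, that is, $d_1+d_2\ge4\alpha$.

A boundary component $c$ contributes the distances from a lift of $c$ to $n_c$ lines. The orthogonal projections of these lines and their translates along $c$ are disjoint intervals. So their lengths $x_j$ satisfy $\sum x_j\le\ell(c)$. The distances are $w(x_j)\ge\log(4/x_j)$, and by convexity their sum is at least $n_c\log(4n_c/\ell(c))$.
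\end{proof}

\begin{proposition}\label{p:piece}
Suppose that all boundary components of $Y$ have length less than $1$. Let $D$ be a diagram with disk faces, and let $m_c\in\{1,2\}$ be congruent to $n_c$ modulo $2$. Then
\[\ell(D)\ge\frac\tau2|\chi(Y)|+\sum_cm_c\log\frac1{\ell(c)}.\]
\end{proposition}

\begin{proof}
An essential arc from $c$ to $c'$ crosses a half-collar at each end, so its length is at least
\begin{equation}\label{e:arc}
\log\frac4{\ell(c)}+\log\frac4{\ell(c')}.
\end{equation}
Suppose that the proposition fails, and take a counterexample with $V+N$ least.

\emph{Step 1: consequences of minimality.} The diagram is reduced, since otherwise a smoothing gives a smaller counterexample. Moreover, an arc without crossings has the same face on both sides. Otherwise delete it; the faces remain disks. If the arc is inessential, no $m_c$ changes. If it is essential, then by \eqref{e:arc} the left side drops by at least as much as the right side. Either way we get a smaller counterexample.

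\emph{Step 2: passing to annular faces.} We construct a diagram $D'$ with annular faces by smoothing crossings and deleting at most one essential arc. Let $F$ be the number of faces. Form the multigraph with a node for each face and, for each crossing, an edge joining its pair of faces. By Step 1 it is connected, so $V\ge F-1$.

If $V\ge F$, take a spanning tree together with one more edge. This lets us assign distinct incident crossings to the faces. Smooth each of these crossings so as to join the two corners of its assigned face. Every face becomes an annulus.

If $F=1$ and $V=0$, delete any arc. It is nonseparating, hence essential, and the face becomes an annulus.

In the remaining case the multigraph is a tree with at least one edge. Choose a crossing, with faces $A\ne B$. It is the only crossing on its component of $D$. No edge joins it to itself: an edge between opposite ends would force $A=B$, and an edge between adjacent ends would bound a face with only one corner. So the component consists of two simple arcs crossing once. Delete one of them. It has $A$ on both sides, so it is nonseparating, and its deletion turns $A$ and $B$ into one annulus. Assign to every other face the crossing that leads towards $\{A,B\}$ in the tree, and smooth as before.

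\emph{Step 3: counting.} Put $\kappa=2\alpha-\log4=0.376\ldots$, so that $\tau/2=4\alpha-\kappa$. The quantity $n\log(4n)$ equals $2\alpha-\kappa$ for $n=1$. For $n\ge2$ it is at least $n\log8\ge2\alpha n+\kappa$. Let $s$ and $d$ count the boundary components with $n'_c=1$ and $n'_c\ge2$, where $n'_c$ refers to $D'$. Lemma \ref{l:annuli} and \eqref{e:euler} give
\begin{equation}\label{e:count}
\ell^*(D')\ge\frac\tau2|\chi(Y)|+\sum_cn'_c\log\frac1{\ell(c)}+\kappa\left(|\chi(Y)|-s+d\right).
\end{equation}
Let $Y$ have genus $h$ and $n$ boundary components. Since $s\le n\le|\chi(Y)|+2$, the last term is at least $-2\kappa$. If an arc was deleted, we add its length \eqref{e:arc}. As $2\log4>2\kappa$ and $n_c\ge m_c$, this proves the desired inequality, a contradiction. If no arc was deleted, then $s+d=n$ and the last term equals $2\kappa(h+d-1)$. We get the same contradiction unless $h=d=0$.

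\emph{Step 4: the case $h=d=0$.} Now every $n_c$ is $1$. So $D$ is connected, and an edge ending on $\partial Y$ has the same face on both sides. Hence $F=1$, and $V=n/2-1\ge1$ by \eqref{e:euler}. A connected diagram with $n/2$ arcs and $n/2-1$ crossings consists of simple arcs, any two of which cross at most once.

Take two arcs that cross. They end on four different boundary components, and their lifts through the crossing join linked pairs of boundary lines. So the common perpendiculars of these pairs cross at some point $q$. Each perpendicular projects to a simple arc that doubles to a simple closed geodesic in the double of $Y$. It therefore avoids the collars at the ends of the other arc. Thus all four legs at $q$ are longer than $1$.

One of the two smoothings at $q$ turns through two corners of angle at most $\pi/2$. Cutting off these corners at distance $1$ from $q$ saves at least
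\[2\left(2-\arccosh(\cosh^21)\right)>0.97>2\kappa.\]
Since $F=1$, we may take the corresponding smoothing of $D$ as $D'$. Then $\ell(D)\ge\ell^*(D)\ge\ell^*(D')+2\kappa$, and \eqref{e:count} again gives a contradiction.
\end{proof}

\begin{proposition}\label{p:lower}
Every $X\in\sM_g$ satisfies $\slfs(X)\ge\tau(g-1)+\rP(X)$.
\end{proposition}

\begin{proof}
Remove from a shortest filling multi-geodesic its components in $\sS(X)$, and call the rest $\Gamma$. Perturb $\Gamma$ slightly so that $\Gamma\cup\sS(X)$ is in general position. By Lemma \ref{l:fill} this union still fills. Cutting along $\sS(X)$ gives a diagram with disk faces in each piece $Y$. The weight $m\equiv\Phi([\Gamma])$ is admissible, and $\sum_Y|\chi(Y)|=2g-2$. Sum Proposition \ref{p:piece} over the pieces and let the perturbation tend to zero.
\end{proof}

\subsection{The upper bound}
Fix $p\in X$ and let $u=d(p,\cdot)$. The boundary of the Dirichlet polygon centered at $p$ projects to the cut locus, which is a finite graph. On each closed edge $e$ of it, let $u$ take its least value $t_e$ at $q_e$. The edge comes from two paired sides. The radii ending at the copies of $q_e$ on these sides project to a loop $\lambda_e$ at $p$.

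Call $t>0$ \emph{regular} if it is neither one of the $t_e$ nor the value of $u$ at a vertex. Then $\{u=t\}$ is a finite disjoint union of simple closed curves made of circular arcs. We call them \emph{level curves}.

The class of a loop transverse to the cut locus is the sum of the $[\lambda_e]$ over its crossings. So for regular $t$, the image $W_t$ of $H_1(\{u\le t\})$ in $H_1(X)$ is spanned by the $[\lambda_e]$ with $t_e<t$. Selecting greedily among the $\lambda_e$, we get a basis $\lambda_1,\dots,\lambda_{2g}$ of $H_1(X)$ with heights $t_1\le\dots\le t_{2g}$ such that
\begin{equation}\label{e:greedy}
W_t=\operatorname{span}\{[\lambda_i]:t_i<t\}\qquad\text{for regular }t.
\end{equation}

The following lemma limits the time during which level curves can be short.

\begin{lemma}\label{l:short}
Let $\gamma$ be a simple closed geodesic of length $\ell$. For $\beta\in\{1,2\}$ put
\[I_\beta(\gamma)=\int_0^\infty\sum_c\left(\beta-\ell(c)\right)^+dt,\]
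where $c$ runs over the level curves in $\{u=t\}$ homotopic to $\gamma$. Then
\[I_1(\gamma)\le2\left(\log\frac1\ell\right)^+,\qquad I_2(\gamma)\le4\left(\log\frac1\ell\right)^++1.81.\]
\end{lemma}

\begin{proof}
The annular cover of $\gamma$ has the metric $ds^2+\ell^2\cosh^2s\,d\theta^2$, with $\theta\in\mathbb R/\mathbb Z$. The closed lift of $c$ meets each line $\theta=\mathrm{const}$. Let $s(c,\theta)$ be an intersection point with $|s|$ least. Then $\ell(c)\ge\int_0^1\ell\cosh s(c,\theta)\,d\theta$, so
\[(\beta-\ell(c))^+\le\int_0^1\left(\beta-\ell\cosh s(c,\theta)\right)^+d\theta.\]
For fixed $\theta$, distinct curves give distinct points, and the lift of $u$ is $1$-Lipschitz in $s$. The one-dimensional area formula now yields
\[I_\beta(\gamma)\le\int_{\mathbb R}(\beta-\ell\cosh s)^+\,ds.\]
This integral is nonincreasing in $\ell$ and vanishes for $\ell\ge\beta$. For $\ell\le\beta$ it equals
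\[2\beta\left(\log\frac\beta\ell+\log(1+y)-y\right),\qquad y=\sqrt{1-\ell^2/\beta^2}.\]
The term $\log(1+y)-y$ is nonpositive and increases with $\ell$. For $\beta=2$ and $\ell=1$ the integral is $4\log(2+\sqrt3)-2\sqrt3<1.81$. Both bounds follow.
\end{proof}

\begin{proposition}\label{p:upper}
Let $m$ be an admissible weight on $\sS(X)$ that takes the value $1$ exactly $\nu$ times, and let $b$ be the first Betti number of the dual graph. There is an even filling graph $G$ with $\Phi([G])\equiv m$ and
\[\ell(G)\le22g+2b-1.8\,\nu+\sum_{\gamma\in\sS(X)}2m_\gamma\log\frac1{\ell(\gamma)}.\]
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.} Start with the empty graph and let $t$ decrease from $\max u$ to $0$. We perform two kinds of operations.

\emph{Insertion.} At $t=t_i$, for $i=2g,\dots,1$ in turn, add $k_i\in\{1,2\}$ copies of $\lambda_i$. Each copy consists of two radii, which we call \emph{strands}. Coinciding strands are counted separately.

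\emph{Merge.} Suppose that $t$ is regular, and that an arc of length at most $2$ on a level curve ends on two strands and meets a third, all three continuing below level $t$. The arc may be a point. Add this arc, and erase the parts of the first two strands below level $t$.

Both operations keep the graph even. There are at most $8g$ strands and at most $4g$ merges. Fix a small $\eta>0$. Whenever a merge is possible between the current level and the next insertion, or level $0$ if none remains, perform one within $\eta/4g$ of the supremum of the possible levels. Let $G$ be the final graph. Outside a set of levels of measure at most $\eta$, no arc of length at most $2$ on a level curve meets three strands of $G$.

\emph{Step 2: the choice of $k_i$.} Let $z$ be the class of the current graph, and let $E_i$ be the span of $\Phi([\lambda_1]),\dots,\Phi([\lambda_i])$. We arrange that $\Phi(z)+m\in E_i$ just before $\lambda_i$ is inserted. For $i=2g$ this holds because $m$ is admissible.

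If $E_i=E_{i-1}$, take $k_i=1$. For each of the other $b$ indices, one of the two choices of $k_i$ brings $\Phi(z)+m$ into $E_{i-1}$. A later merge at a level $t<t_i$ changes $z$ by an element of $W_t$. By \eqref{e:greedy} it preserves this condition. At the end $\Phi([G])\equiv m$. There are at most $4g+2b$ strands, so the added arcs have total length at most $2(2g+b)$.

\emph{Step 3: $G$ fills.} Every point of $G$ is joined to $p$ by a path in $G$ along which $u$ does not increase. Indeed, follow a strand downwards. If it was cut by a merge, pass along the added arc to the third strand, which was cut only later, if at all. In particular $G$ is connected.

Start such paths down the two halves of $\lambda_i$. Together they form a loop $\lambda'_i\subset G$. Each half of $\lambda_i$ is either unchanged, or changed by a loop in $\{u\le t\}$ for some regular $t<t_i$. By \eqref{e:greedy}, $[\lambda_i']+[\lambda_i]$ is a combination of the $[\lambda_j]$ with $j<i$. So the $[\lambda'_i]$ form a basis, and Lemma \ref{l:fill} applies.

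\emph{Step 4: the length of the strands.} Let $k(c)$ be the number of strands of $G$ that cross the level curve $c$. The strands have total length $\int\sum_ck(c)\,dt$. The exceptional levels of Step 1 contribute at most $8g\eta$, and we now consider the other levels.

If $k(c)\ge3$, any three consecutive strands span an arc longer than $2$. Summing over the $k(c)$ triples gives $2\ell(c)>2k(c)$. Hence in all cases
\[k(c)\le\ell(c)+(2-\ell(c))^+.\]
If $c$ is homotopic to some $\gamma\in\sS(X)$ with $m_\gamma=1$, then $k(c)$ is odd by Step 2, and so
\[k(c)\le\ell(c)+(1-\ell(c))^+.\]
By the coarea formula, the terms $\ell(c)$ contribute at most $\area(X)=4\pi(g-1)$. It remains to bound the other terms.

Suppose that $c$ bounds a disk. The connected set $\{u<t\}$ lies on one side of $c$. If it lies outside the disk, then $k(c)=0$. For otherwise the part of some $\lambda_i$ above level $t$ would lie in the disk and could be pushed onto $c$, contrary to \eqref{e:greedy}. If it lies inside, then it is an embedded hyperbolic disk and $\ell(c)=2\pi\sinh t$. These curves contribute at most $\int_0^\infty(2-2\pi t)^+dt=1/\pi$.

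The essential level curves shorter than $2$ are homotopic to pairwise disjoint simple closed geodesics shorter than $2$. None of these crosses a member of $\sS(X)$. So together with $\sS(X)$ they number at most $3g-3$. By Lemma \ref{l:short}, these level curves contribute at most
\[1.81(3g-3-\nu)+\sum_{\gamma\in\sS(X)}2m_\gamma\log\frac1{\ell(\gamma)}.\]
Since $4+4\pi+3\cdot1.81<22$, adding all contributions proves the proposition when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The lower bound is Proposition \ref{p:lower}. By Section \ref{ss:weights}, some weight realizing $\rP(X)$ has $\nu\ge b$. Propositions \ref{p:even} and \ref{p:upper} then give
\[\slfs(X)\le22g+0.2\,b+\rP(X)\le22.2\,g+\rP(X).\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{t:sharp} and \ref{t:cutoff}}\label{s:sharp}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(1) In a sphere with $2g$ holes, draw a tree with $g-1$ vertices of degree $4$ and one leaf on each hole. Its complement is a disk. Join a point $p$ of this disk to one marked point on each edge, from both sides, and to one marked point on each hole. This cuts the surface into $4(g-1)$ quadrilaterals at the inner vertices and $4g$ quadrilaterals at the leaves.

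Fix $0<\ell<1$. For $r>\ell/2$, define $0<t<\alpha$ and $0<v<w(\ell)$ by
\[\sinh t=\tanh r=\cosh v\,\tanh(\ell/2).\]
Realize each quadrilateral with right angles at its three vertices other than $p$. At an inner vertex, give both sides on the tree length $t$. At a leaf, give the side on the tree length $v$ and the side on the hole length $\ell/2$. By the trirectangle formulas \cite[Theorem 2.3.1]{Buser}, all sides from $p$ to the tree have length $r$, so the pieces fit together. The angles at $p$ are
\[\arccos(\sinh^2t)\quad\text{and}\quad\arccos\left(\sinh v\,\sinh(\ell/2)\right).\]
Their total exceeds $2\pi$ for $r$ near $\ell/2$ and tends to $0$ as $r\to\infty$. Choose $r$ so that it equals $2\pi$.

We get a hyperbolic surface with $2g$ geodesic boundary components of length $\ell$. Glue them in pairs, matching the leaves, to obtain $X\in\sM_g$. The tree and the $g$ glued geodesics form an even filling graph. By Proposition \ref{p:even}, as $\ell\to0$,
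\begin{align*}
\slfs(X)&\le4\alpha(g-1)+2g\,w(\ell)+g\ell\\
&=\tau(g-1)+2\log4+2g\log\frac1\ell+o(1).
\end{align*}
Since $\rR(X)\ge g\log(1/\ell)$ and $2\log4<3$, this proves (1).

(2) Take a pants decomposition whose dual graph is a tree with a loop at each of its $g$ leaves. It has $2g-3$ separating curves. A filling multi-geodesic crosses each of these at least twice, and each of the other curves at least once. Give one separating curve length $\varepsilon\le1$ and all other curves length $1$. Then $\rR(X)=\log(1/\varepsilon)$, and the collars give
\[\slfs(X)\ge2(5g-8)w(1)+4\log\frac4\varepsilon>14g-17+4\rR(X).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cutoff}]
In the last example, give all the curves length $\varepsilon$. Then the systole is $\varepsilon$ and $\slfs(X)\ge2(5g-6)\log(4/\varepsilon)$. Since $\rP_\varepsilon$ vanishes on surfaces with systole at least $\varepsilon$, it remains to bound $\slfs-\rP_\varepsilon$ from above.

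We have $\rP\le\rP_\varepsilon+12g\log(1/\varepsilon)$. So by Theorem \ref{t:main} we may assume that $\varepsilon$ is smaller than a suitable universal constant, and that $\sS(X)$ is nonempty. Extend a weight realizing $\rP_\varepsilon(X)$ to $\sS(X)$. Lower it to a weight $m$ whose edges of weight $2$ form a forest. Cut $X$ along $\sS(X)$. In each piece $Y$ we choose a graph that cuts $Y$ into disks and whose number of ends on each boundary component $c$ is congruent to $m_c$.

If $Y$ is a pair of pants, its weights are $(1,1,2)$ or $(2,2,2)$. In the first case take the two seams that meet the boundary component of weight $2$. In the second take all three seams. The seam between boundary components of lengths $\ell_1,\ell_2$ has length
\[\arccosh\frac{\cosh\frac{\ell_3}2+\cosh\frac{\ell_1}2\cosh\frac{\ell_2}2}{\sinh\frac{\ell_1}2\sinh\frac{\ell_2}2}\le\log\frac4{\ell_1}+\log\frac4{\ell_2}+O(\ell_1+\ell_2+\ell_3).\]

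Otherwise apply Proposition \ref{p:upper} to the double of $Y$. The double has genus at most $2|\chi(Y)|$, and its closed geodesics shorter than $1$ are the components of $\partial Y$. Take the part of the resulting graph in the half where it is shorter. This part has length at most
\[24|\chi(Y)|+\sum_cm_c\log\frac1{\ell(c)}.\]

The union of these graphs with $\sS(X)$ fills. Its vertices of odd degree lie on $\sS(X)$, an even number on each geodesic. So doubling some arcs of these geodesics makes it even. Let $\Sigma$ be the sum of $|\chi(Y)|$ over the pieces that are not pairs of pants. For a universal constant $K$ we obtain
\[\slfs(X)\le24\Sigma+\sum_{\gamma\in\sS(X)}2m_\gamma\left(\log\frac4{\ell(\gamma)}+K\ell(\gamma)\right).\]
If $\varepsilon\le e^{-K}$, the convex function $\log(4/x)+Kx$ takes its maximum on $[\varepsilon,1]$ at $\varepsilon$. Therefore
\[\slfs(X)\le\rP_\varepsilon(X)+24\Sigma+2\left(\log\frac4\varepsilon+K\varepsilon\right)\sum_\gamma m_\gamma.\]
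A pants decomposition of a piece $Y$ other than a pair of pants has at least $|\chi(Y)|/2$ interior curves. So $\sS(X)$ has at most $3g-3-\Sigma/2$ elements, and $\sum m_\gamma\le5g-6-\Sigma/2$. Once $\log(4/\varepsilon)\ge24$, the terms containing $\Sigma$ have nonpositive sum. The theorem follows.
\end{proof}

\section{From multi-geodesics to a single closed geodesic}\label{s:single}

We merge components two at a time. An element of $\pi_1(X)$ and the closed geodesic covered by its axis are denoted by the same letter. Part (1) of the next lemma is a case of the familiar monotonicity of intersection numbers under smoothing; compare \cite{MGT}.

\begin{lemma}\label{l:product}
Let $a,b,c$ be nontrivial elements of $\pi_1(X)$. Each of the following holds after possibly replacing $b$ by $b^{-1}$.
\begin{enumerate}
\item If the axes of $a$ and $b$ are disjoint, every simple closed geodesic that crosses $a$ or $b$ crosses $ab$.
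\item If the three axes cross pairwise, every simple closed geodesic that crosses $a$ or $b$ crosses $ab$ or $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $a=\sigma_1\sigma_0$ and $b=\sigma_0\sigma_2$, where $\sigma_i$ is the reflection in a line $L_i$ and $L_0$ is the common perpendicular of the axes. Orient $b$ so that $L_0$ separates $L_1$ from $L_2$. The axis of $ab=\sigma_1\sigma_2$ is perpendicular to $L_1$ and $L_2$, and it meets $L_0$ at a point $q$. It passes through $\sigma_2q=b^{-1}q$, $q$ and $\sigma_1q=aq$ in this order. So the geodesic $ab$ consists of two loops homotopic to $a$ and $b$, which proves (1).

(2) Let the axes of $a$ and $b$ meet at $o_0$. Write $a=\rho_1\rho_0$ and $b=\rho_0\rho_2$, where $\rho_i$ is the half-turn about a point $o_i$. The triangles $\Delta=o_0o_1o_2$ and $\rho_0\Delta$ lie in opposite quadrants of the two axes. Orient $b$ so that the endpoints of the axis of $c$ lie in these quadrants.

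The four sides of the triangles at $o_0$ cover $a\cup b$, and their bases lie on the axes of $ab$ and $ba$. Suppose that $\gamma$ crosses $a$ or $b$ but not $ab$. Then some lift of $\gamma$ meets one of the triangles without crossing the line of its base. This lift meets both of the other sides, possibly only at $o_0$. So its endpoints lie one in each of the two remaining quadrants, and it crosses the axis of $c$.
\end{proof}

\begin{lemma}\label{l:pingpong}
Suppose that $\inj(x)\ge\alpha$ and $\area B(x,r)<\pi(\cosh r-1)$. For any nontrivial $a,b\in\pi_1(X,x)$ there are loops $s,s'$ at $x$, each shorter than $2r$, such that $sas^{-1}$ and $s'bs'^{-1}$ have disjoint axes.
\end{lemma}

\begin{proof}
Each side of the Dirichlet polygon at $x$ is seen from the center under an angle of at most $\pi/2$. If at most two sides came closer than $r$ to the center, the polygon would contain half of the disk of radius $r$, contrary to the hypothesis. So two sides that are not paired with each other come closer than $r$.

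Radii to interior points of these sides and of their partners give simple loops $s_1,s_2$ shorter than $2r$. They meet only at $x$, and $s_2\ne s_1^{\pm1}$. Essential simple loops are primitive, so $s_1$ and $s_2$ do not commute, and they generate a free group of rank two. Hence a regular neighborhood of their union is $\pi_1$-injective.

In the corresponding cover, realize the two arcs dual to $s_1,s_2$ by disjoint complete geodesics, as in Lemma \ref{l:annuli}. This gives four half-planes $H_s$, for $s\in\{s_1^{\pm1},s_2^{\pm1}\}$, with disjoint closures in $\HH\cup\partial\HH$ and with $s(\HH\setminus H_{s^{-1}})\subset H_s$. Any line has no endpoint in $\overline{H_{s^{-1}}}$ for at least two values of $s$, and each such $s$ maps it into $H_s$. Apply this to the two axes and choose $s\ne s'$.
\end{proof}

\begin{proposition}\label{p:merge}
If $\Gamma$ is a filling closed multi-geodesic with $k+1$ components, where $1\le k\le2g$, then
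\[\sone(X)\le\ell(\Gamma)+k\left(13+8\log\frac{12g}k\right).\]
\end{proposition}

\begin{proof}
Let $a$ and $b$ be components that cross. We claim that there is a point $x$ with $\inj(x)\ge\alpha$ at which $a$ and $b$ are represented by loops of lengths at most $\ell(a)+2.5$ and $\ell(b)+2.5$. A crossing point will do, unless it lies in a closed half-collar of a geodesic of length at most $2\alpha$. The outer circle of this half-collar has length at most $2\sqrt2\,\alpha<2.5$. Each of $a$ and $b$ either meets this circle or is the core. So any point of the circle will do.

Since $\Gamma$ is connected, there are $k$ distinct crossing pairs. Choose such points $x_1,\dots,x_k$ for them. Define $r$ by $\cosh r=1+4g/k$, so that $r\le\log(12g/k)$.

Suppose that two of the balls $B(x_i,r)$ have a common point. At that point three distinct components are represented by loops that exceed their lengths by at most $2.5+2r$. Either two of the three axes are disjoint, or the axes cross pairwise. By Lemma \ref{l:product} we can replace two of the components by a product and still fill. The length grows by at most $5+4r$.

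If the balls are disjoint, one of them has area less than $4\pi g/k=\pi(\cosh r-1)$. By Lemmas \ref{l:pingpong} and \ref{l:product}(1), we can replace its pair of components by a product of conjugates and still fill. The length grows by at most $5+8r$.

In both cases, after taking primitive roots and deleting repetitions, we have a filling multi-geodesic with fewer components. Repeating this, we reach a single geodesic at a total cost of at most
\[\sum_{j=1}^k\left(5+8\log\frac{12g}j\right)\le k\left(13+8\log\frac{12g}k\right).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:single}]
By Proposition \ref{p:even}, some shortest filling multi-geodesic has at most $2g+1$ components. The error term in Proposition \ref{p:merge} increases with $k$ on $[1,2g]$, and $2(13+8\log6)<55$. The second assertion follows from Theorem \ref{t:main}.
\end{proof}

\section{Filling geodesics on random hyperbolic surfaces}\label{s:random}

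\subsection{Weil--Petersson random surfaces}
Let $\rho(\lambda)$ be the expected edge length per unit area of the Poisson--Voronoi tessellation of $\HH$ with intensity $\lambda$. Isokawa's formula \cite{Isokawa}, recalled in \cite[Section 2.3]{BCP}, gives
\begin{equation}\label{e:iso}
\rho(\lambda)=4\sqrt{\frac\lambda\pi}\int_0^\infty e^{-v}\sqrt{v+\frac{v^2}{4\pi\lambda}}\,dv\longrightarrow\frac2\pi\qquad\text{as }\lambda\to0.
\end{equation}
Let $N_K(X)$ be the number of closed geodesics of length at most $K$.

\begin{proposition}\label{p:local}
Consider a sequence of surfaces $X\in\sM_g$ with $g\to\infty$. Suppose that $\rR(X)=o(g)$ and that $N_K(X)=o(g)$ for each fixed $K$. Then $\limsup\sone(X)/g\le32/3$.
\end{proposition}

\begin{proof}
In the annular cover of a closed geodesic, the points that the generator moves by at most $2K$ form a set of area at most $4\sinh K$. So $\{\inj\le K\}$ has area $o(g)$ for each $K$.

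Fix $\lambda>0$ and $r>1$, and call a point \emph{bad} if its injectivity radius is at most $2r+2$. Let $Q$ be a maximal $1$-separated set. Its points with $\inj\ge\frac12$ are centers of disjoint embedded disks of radius $\frac12$. The others lie in the collars of $\sS(X)$, and the collar of $\gamma$ contains $O(1+\log(1/\ell(\gamma)))$ of them. So $Q$ has $O(g)$ points, of which $o(g)$ are bad.

Let $\Pi$ be a Poisson process of intensity $\lambda$ on $X$. Take as \emph{sites} the points of $\Pi$ and the points of $Q$ at distance more than $r$ from $\Pi$. Every point of $X$ is within $r+1$ of a site. The Voronoi graph of the lifted sites projects to a filling graph $G$. Each cell is a convex polygon in a disk of radius $r+1$, so its perimeter is at most $2\pi\sinh(r+1)$.

Let $G'$ consist of the edges of those cells whose site is bad or belongs to $Q$. A point of $Q$ that is not bad is a site with probability $e^{-2\pi\lambda(\cosh r-1)}$. Hence
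\[\mathbb E[\ell(G')]\le O\left(g\,e^{r-2\pi\lambda(\cosh r-1)}\right)+o(g).\]
An edge outside $G'$ separates two different sites, since a site adjacent to itself is bad. So it is not a bridge. Each of its points has injectivity radius more than $r+1$, lies within $r+1$ of $\Pi$, and belongs to the Voronoi graph of $\Pi$. The last two conditions depend only on $\Pi$ in an embedded disk around the point. Comparing with $\HH$ gives $\mathbb E[\ell(G\setminus G')]\le4\pi g\rho(\lambda)$.

By Lemma \ref{l:join} and Proposition \ref{p:even},
\[\slfs(X)\le\tfrac43\ell(G\setminus G')+2\ell(G').\]
Take expectations, and let $g\to\infty$, then $r\to\infty$, then $\lambda\to0$. By \eqref{e:iso}, $\limsup\slfs(X)/g\le32/3$.

Finally, for each $K$ a shortest filling multi-geodesic has at most $N_K(X)+\slfs(X)/K$ components. So it has $o(g)$ components, and Proposition \ref{p:merge} gives $\sone(X)=\slfs(X)+o(g)$.
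\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wp}]
For fixed $K$, the variable $N_K$ converges in law to a Poisson variable \cite{MP}. The expectation of $\rR$ is bounded \cite[Lemma 5.1]{GWW}. So if $K_g\to\infty$ slowly enough, the event that $N_{K_g}\le\sqrt g$ and $\rR\le\sqrt g$ has probability tending to $1$. Proposition \ref{p:local} applies to every sequence of surfaces chosen from these events.
\end{proof}

\subsection{Brooks--Makover random surfaces}
The incircle of an ideal triangle touches its sides at the vertices of an equilateral triangle with side $l=2\arcsinh\frac12$. The bound $6N$ of \cite{GWW} uses all sides of these inscribed triangles. About two thirds of them suffice.

\begin{proof}[Proof of Theorem \ref{t:bm}]
With probability tending to $1$, the surface $S_C(\omega)$ is connected of genus at least $2$, and the Cheeger constant of $\omega$ exceeds a fixed positive number \cite{Bollobas,BM}. A bridge of $\omega$ then cuts off a subgraph of bounded size, and this subgraph contains a cycle. The expected number of cycles of bounded length is bounded. So with probability tending to $1$ there are $o(N)$ bridges. As $\omega$ has $3N$ edges, Lemma \ref{l:join} gives a set $J$ of at most $N+o(N)$ edges with degree $1$ or $3$ at every vertex.

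At a vertex where $J$ has degree $3$, keep the whole inscribed triangle. At a vertex where it has degree $1$, keep the two sides that end on the ideal edge dual to $J$. Since there is no shear, these $3N+|J|$ segments form an even graph. It connects the three tangency points inside every ideal triangle. So it is connected and carries $H_1(S_O(\omega))$, and by Lemma \ref{l:fill} it fills $S_C(\omega)$.

By the Schwarz--Pick lemma, the inclusion $S_O(\omega)\to S_C(\omega)$ does not increase lengths. Proposition \ref{p:even} now gives $\slfs(S_C(\omega))\le(4l+o(1))N$, and $4l=3.8496\ldots<3.85$.
\end{proof}

\begin{thebibliography}{GWW25b}

\bibitem[AH15]{AH} T.~Aougab and S.~Huang, \emph{Minimally intersecting filling pairs on surfaces}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem[Bol88]{Bollobas} B.~Bollob\'as, \emph{The isoperimetric number of random regular graphs}, European J. Combin. \textbf{9} (1988).

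\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BM04]{BM} R.~Brooks and E.~Makover, \emph{Random construction of Riemann surfaces}, J. Differential Geom. \textbf{68} (2004).

\bibitem[BCP22]{BCP} T.~Budzinski, N.~Curien and B.~Petri, \emph{On Cheeger constants of hyperbolic surfaces}, arXiv:2207.00469.

\bibitem[Bus10]{Buser} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 2010.

\bibitem[EJ73]{EJ} J.~Edmonds and E.~L.~Johnson, \emph{Matching, Euler tours and the Chinese postman}, Math. Programming \textbf{5} (1973).

\bibitem[EW05]{EW} J.~Erickson and K.~Whittlesey, \emph{Greedy optimal homotopy and homology generators}, Proc. 16th ACM--SIAM Symposium on Discrete Algorithms, 2005.

\bibitem[GWW25a]{GWWmin} Y.~Gao, J.~Wang and Z.~Wang, \emph{Shortest filling geodesics on hyperbolic surfaces}, arXiv:2506.12465.

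\bibitem[GWW25b]{GWW} Y.~Gao, Z.~Wang and Y.~Wu, \emph{Asymptotics of shortest filling closed multi-geodesics}, arXiv:2508.17566.

\bibitem[Gas21]{Gaster} J.~Gaster, \emph{A short proof of a conjecture of Aougab--Huang}, Geom. Dedicata \textbf{213} (2021).

\bibitem[Iso00]{Isokawa} Y.~Isokawa, \emph{Some mean characteristics of Poisson--Voronoi and Poisson--Delaunay tessellations in hyperbolic planes}, Bull. Fac. Educ. Kagoshima Univ. (2000).

\bibitem[MGT26]{MGT} D.~Mart\'inez-Granado and D.~P.~Thurston, \emph{Lengths as intersections on surfaces}, arXiv:2605.04031.

\bibitem[MP19]{MP} M.~Mirzakhani and B.~Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. \textbf{94} (2019).

\bibitem[SS24]{SS} B.~N.~Saha and B.~Sanki, \emph{Length of filling pairs on punctured surfaces}, arXiv:2409.05483.

\bibitem[San18]{Sane} A.~K.~Sane, \emph{Intersection norms and one-faced collection of curves}, arXiv:1809.03190.

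\bibitem[SV21]{SV} B.~Sanki and A.~Vadnere, \emph{A conjecture on the lengths of filling pairs}, Geom. Dedicata \textbf{213} (2021).

\end{thebibliography}

\end{document}
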